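\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{dfn}{Definition}
\newtheorem{asu}{Assumption}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\MM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Multi-type bisexual Galton-Watson processes]{Extinction and Exact Growth of Multi-type Bisexual Galton-Watson Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

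\begin{abstract}
We consider multi-type bisexual Galton-Watson processes with a superadditive mating function. Fritsch, Villemonais and Zalduendo characterized their almost sure extinction under primitivity, transitivity and integrability assumptions. We give a necessary and sufficient condition which needs none of the three and, for non-singular processes, we determine which types can persist. We then return to their assumptions and settle the growth of the supercritical process. There always exist deterministic norming constants for which the limit is finite and positive on survival. These constants can be taken geometric if and only if an explicit integral converges, and the convergence then also holds in $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

In the bisexual Galton-Watson process of Daley \cite{Daley}, children are born to couples, and a mating function tells how many couples a generation of children will form. For one type of couple and a superadditive mating function, the extinction problem was solved by Daley, Hull and Taylor \cite{DHT}, after work of Hull \cite{Hull} and Bruss \cite{Bruss}. Still with one type, convergence of the normed process was studied by Bagley \cite{Bagley}. Conditions for a non-degenerate limit under geometric norming, including logarithmic moment criteria, were given by Gonz\'alez and Molina \cite{GM} and by Molina, Mota and Ramos \cite{MMR}.

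The general model with finitely many types is due to Fritsch, Villemonais and Zalduendo \cite{FVZ}. They associate with it a concave operator $\MM$. When the offspring is integrable, $\MM$ is finite and the process is transitive and primitive, they prove that extinction is certain exactly when the eigenvalue $\lambda^*$ of $\MM$ is at most $1$. They also show that $Z_n/(\lambda^*)^n$ converges, where $Z_n$ is the vector of couples, and give sufficient conditions for the limit to be non-degenerate. Their later work on the subcritical case \cite{FVZ2} keeps the primitivity assumption. For a different, age-structured two-sex model, Gordeev, Mota and Yarovaya \cite{GMY} recently gave a sufficient condition for extinction and another one for survival.

Primitivity asks that couples of any single type be able to rebuild the whole population. This fails in simple mating systems, for instance when partners must come from different clans. Without it, $\MM$ may have no positive eigenvector, and its iterates may grow exponentially although the process dies out (Example~\ref{ex:singular}).

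\medskip

For asexual processes with finitely many types, three classical results complete the picture. Sevastyanov's theorem decides extinction without irreducibility (see \cite[Chapter II]{Harris}). The Seneta-Heyde theorem \cite{Seneta,Heyde,Hoppe} provides a proper norming under a first moment assumption. The Kesten-Stigum theorem \cite{KS} tells when this norming is geometric. We prove a counterpart of each for superadditive mating.

Theorem~\ref{thm:ext} is an extinction criterion whose only hypothesis is superadditivity. It contains the criterion of \cite{FVZ}. Theorems~\ref{thm:SH} and~\ref{thm:KS} keep the hypotheses of the supercritical theory of \cite{FVZ} and add nothing to them. The first provides Seneta-Heyde constants. The second replaces the sufficient conditions for non-degeneracy of \cite{FVZ} by a necessary and sufficient one. We have not found these two statements in the literature for general superadditive mating, even with one type of couple.

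\medskip

Section~\ref{sec:main} contains the model, the results and some examples. Theorem~\ref{thm:ext} is proved in Section~\ref{sec:ext}, Theorem~\ref{thm:SH} in Section~\ref{sec:SH} and Theorem~\ref{thm:KS} in Section~\ref{sec:KS}.

\medskip

Notation: We write $\NN=\{0,1,\dots\}$ and $[p]=\{1,\dots,p\}$. Vectors are rows, $|\cdot|$ is the $\ell^1$ norm and $(e_i)$ is the canonical basis. Inequalities, minima and integer parts of vectors are taken coordinate by coordinate. For $I\subset[p]$, the sets $\NN^I$ and $\RR^I$ consist of the vectors with support in $I$. We use $0\cdot\infty=0$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Model description and main results}\label{sec:main}

\subsection{Model description}

There are $p$ types of couples and $q$ types of individuals. The mating function $\xi:\NN^q\to\NN^p$ satisfies $\xi(0)=0$ and is \emph{superadditive}:
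\[
\xi(w+w')\geq\xi(w)+\xi(w'),\qquad w,w'\in\NN^q.
\]
We extend it to $\RR_+^q$ by $\xi(w)=\xi(\lfloor w\rfloor)$. The extension is superadditive and non-decreasing. The offspring of a couple of type $i$ is distributed as a random vector $V_i=(V_{i,j})_{j\leq q}$ in $\NN^q$. Given independent copies $V_i^{(k,n)}$ of these vectors, the children $W_n$ and the couples $Z_n$ of generation $n\geq1$ are
\[
W_n=\sum_{i=1}^p\sum_{k=1}^{Z_{n-1,i}}V_i^{(k,n)},\qquad Z_n=\xi(W_n).
\]
Types of individuals which are never born are discarded. We write $\PP_z$ and $\EE_z$ when $Z_0=z$, and set $q_z=\PP_z(\exists n,\ Z_n=0)$. \emph{Survival} is the event $\{\forall n,\ Z_n\neq0\}$.

Let $H(x)=\EE_x(Z_1)\in[0,\infty]^p$. This function is superadditive (see Lemma~\ref{lem:coupling}). We define
\begin{equation}\label{eq:lambda}
\lambda^*=\sup\{\lambda\geq0:\ H(x)\geq\lambda x\text{ for some }x\in\NN^p\setminus\{0\}\}\in[0,\infty].
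\end{equation}
Call $x\in\NN^p$ \emph{expanding} if $H_i(x)>x_i$ for all $i\in\supp x$, and let $I^*$ be the union of the supports of the expanding vectors. Thus $\lambda^*>1$ if and only if $I^*\neq\emptyset$. A sum of expanding vectors is expanding, so we can fix an expanding vector $x^*$ with support $I^*$.

\begin{dfn} The process is
\begin{enumerate}
\item \emph{transitive} if, for all $z$, $|Z_n|$ tends to $0$ or to $\infty$, $\PP_z$-almost surely;
\item \emph{irreducible} if, for all $i,j\in[p]$, there are $k,n\geq1$ with $\PP_{ke_i}(Z_{n,j}>0)>0$;
\item \emph{primitive} if there is $k$ such that this inequality holds for all $i,j$ and all large $n$;
\item \emph{singular} if there are $u\in\RR_+^p$ and $z\in\NN^p$ such that $\la u,z\ra>0$ and
\[
\PP_z\big(\la u,Z_n\ra=\la u,z\ra\text{ for all }n\geq0\big)>0.
\]
\end{enumerate}
\end{dfn}

Transitivity and primitivity are the assumptions of \cite{FVZ}. Singularity means that a weighted count of couples can stay exactly constant forever. It plays the role of the final classes in Sevastyanov's theorem.

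When all the $V_{i,j}$ are integrable, we set $\VV=(\EE V_{i,j})_{i,j}$ and
\[
\MM(z)=\lim_{r\to\infty}\frac{\xi(rz\VV)}{r}=\sup_{r\geq1}\frac{\xi(rz\VV)}{r},\qquad z\in\RR_+^p.
\]
This operator is concave, non-decreasing and positively homogeneous. In the integrable case we use the following results of \cite{FVZ}, numbered as in the version of June 2022.

\begin{itemize}
\item[(R1)] (Theorem 1 and Corollary 2.) For $z\in\RR_+^p$, $\MM(z)=\lim_{h}H(\lfloor hz\rfloor)/h=\sup_{h}H(\lfloor hz\rfloor)/h$, where $h$ runs over the positive integers. If $\MM$ is finite and $z\neq0$, then for each $n$ the law of $Z_n/h$ under $\PP_{\lfloor hz\rfloor}$ converges to the point mass at $\MM^n(z)$.
\item[(R2)] (Theorem 3, based on Krause \cite{Krause}.) If the process is primitive and $\MM$ is finite, then $\MM$ has a unique eigenvector $z^*>0$ with $|z^*|=1$, and its eigenvalue $\lambda_0$ is positive.
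\item[(R3)] (Theorem 4.) If moreover the process is transitive and $\lambda_0>1$, then for all $z$ and all $k\geq0$, $Z_{n+k}/|Z_n|\to\lambda_0^kz^*$, $\PP_z$-almost surely on survival.
\end{itemize}
By (R1), in the integrable case,
\begin{equation}\label{eq:lambdaM}
\lambda^*=\sup\{\lambda\geq0:\ \MM(z)\geq\lambda z\text{ for some }z\in\RR_+^p\setminus\{0\}\}.
\end{equation}
In the setting of (R2) this gives $\lambda^*=\lambda_0$, so our notation agrees with \cite{FVZ}. Indeed, let $\MM(z)\geq\lambda z$ with $z\neq0$, and let $t$ be minimal with $z\leq tz^*$. Then $\lambda z\leq t\lambda_0z^*$, and a coordinate where $z_i=tz_i^*$ gives $\lambda\leq\lambda_0$.

\subsection{Main results}

The first theorem holds for every superadditive $\xi$ and all offspring laws.

\begin{thm}[Extinction criterion]\label{thm:ext}
We have
\[
q_z=1\text{ for all }z\in\NN^p\quad\Longleftrightarrow\quad\lambda^*\leq1\text{ and the process is not singular}.
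\]
More precisely:
\begin{enumerate}
\item There are $\rho>1$ and $c,C>0$ such that, if $k\geq1$ and $z_i\geq k$ for all $i\in I^*$, then
\[
\PP_z\big(Z_{n,i}\geq ck\rho^n\text{ for all }n\geq0\text{ and all }i\in I^*\big)\geq1-Ce^{-ck}.
\]
\item If the process is not singular, then for all $z$, $\PP_z$-almost surely, $\supp Z_n\subset I^*$ for all large $n$.
\item If $\lambda^*<1$, then $q_z=1$ for all $z$.
\end{enumerate}
\end{thm}

Singularity therefore matters for total extinction only when $\lambda^*=1$. In that case it cannot be read from $\MM$, and transitivity does not exclude it (Example~\ref{ex:singular}). It is however easy to rule out in practice.

\begin{prop}\label{prop:nonsing}
The process is not singular in each of the following cases.
\begin{enumerate}
\item $\PP(V_i=0)>0$ for all $i\in[p]$.
\item The process is irreducible, and the Markov chain $(Z_n)$ has no finite non-empty closed set of states in $\NN^p\setminus\{0\}$. This holds for irreducible transitive processes.
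\end{enumerate}
\end{prop}

Together with Proposition~\ref{prop:nonsing}, the next statement shows that Theorem~\ref{thm:ext} contains the extinction criterion of \cite[Theorem 3]{FVZ}.

\begin{corollary}\label{cor:prim}
Let the process be primitive. If $\lambda^*>1$, then $q_z\leq Ce^{-c|z|}$ for all $z$. If the offspring is integrable and $\MM$ takes an infinite value, then $\lambda^*=\infty$.
\end{corollary}

For the growth of the process we work under the hypotheses of (R3).

\begin{asu}\label{asu}
The $V_{i,j}$ are integrable, $\MM$ is finite, the process is transitive and primitive, and $\lambda^*>1$.
\end{asu}

\begin{thm}[Seneta-Heyde norming]\label{thm:SH}
Under Assumption~\ref{asu}, there is a deterministic positive sequence $(c_n)$ with $c_{n+1}/c_n\to\lambda^*$ such that, for every $z\in\NN^p$, $\PP_z$-almost surely,
\[
\frac{Z_n}{c_n}\longrightarrow\mathcal Yz^*\qquad\text{and}\qquad\frac{W_n}{c_n}\longrightarrow\frac{\mathcal Y}{\lambda^*}z^*\VV,
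\]
where the random variable $\mathcal Y$ is finite, and is positive exactly on survival.
\end{thm}

To decide whether $c_n$ can be taken equal to $(\lambda^*)^n$, we introduce the truncated means $\VV(r)=(\EE(V_{i,j}\wedge r))_{i,j}$ and the \emph{deficit}
\[
\varepsilon(r)=\lambda^*-\frac{|\xi(rz^*\VV(r))|}{r},\qquad r\geq1.
\]
Since $\xi(rz^*\VV(r))\leq\MM(rz^*)=r\lambda^*z^*$, we have $0\leq\varepsilon(r)\leq\lambda^*$. Let $\mathcal Cz^*$ denote the almost sure limit of $Z_n/(\lambda^*)^n$, which exists by \cite[Theorem 6]{FVZ}.

\begin{thm}[Kesten-Stigum criterion]\label{thm:KS}
Let Assumption~\ref{asu} hold. If
\begin{equation}\label{eq:K}
\int_1^\infty\varepsilon(r)\,\frac{\mathrm dr}{r}<\infty,
\end{equation}
then, for every $z$, $Z_n/(\lambda^*)^n\to\mathcal Cz^*$ in $L^1(\PP_z)$, and $\mathcal C>0$ almost surely on survival. If \eqref{eq:K} fails, then $\mathcal C=0$ almost surely for every $z$.
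\end{thm}

\begin{corollary}\label{cor:LlogL}
Let Assumption~\ref{asu} hold and let $\EE(V_{i,j}\log^+V_{i,j})<\infty$ for all $i,j$. Then \eqref{eq:K} is equivalent to
\[
\int_1^\infty\Big(\lambda^*-\frac{|\xi(rz^*\VV)|}{r}\Big)\frac{\mathrm dr}{r}<\infty.
\]
\end{corollary}

Under the same moment condition, \cite[Proposition 8]{FVZ} requires that $\xi$ and $\lim_n|\MM^n|/(\lambda^*)^n$ be Lipschitz, and that $\xi(rz\VV)/r$ converge at a polynomial rate uniformly over all directions $z$. Corollary~\ref{cor:LlogL} needs no regularity, involves one direction only, and is an equivalence.

\subsection{Examples}

\begin{example}[Exogamy]
There are two clans. A couple of type $i\in\{1,2\}$ consists of a female of clan $i$ and a male of the other clan. Its children belong to clan $i$, with on average $f_i>0$ daughters and $g_i>0$ sons. With $x_i$ females and $y_i$ males in clan $i$, we take $\xi(x_1,x_2,y_1,y_2)=(x_1\wedge y_2,\,x_2\wedge y_1)$, so that
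\[
\MM(z)=(f_1z_1\wedge g_2z_2,\ f_2z_2\wedge g_1z_1).
\]
The process is not primitive, since $\MM(e_1)=\MM(e_2)=0$. Formula \eqref{eq:lambdaM} gives $\lambda^*=\min\{f_1,f_2,\sqrt{g_1g_2}\}$, attained at $z=(\sqrt{g_2},\sqrt{g_1})$. If couples of both types can be childless, extinction is certain if and only if this number is at most $1$.
\end{example}

\begin{example}[A singular transitive process]\label{ex:singular}
Let $p=q=2$, $\xi(x,y)=(x,y)\one_{xy>0}$, $V_1=(X,0)$ and $V_2=(0,Y)$, where $0<\EE X\leq1$, $\EE Y=2$ and $\PP(Y=0)>0$. We obtain two independent Galton-Watson processes, killed as soon as one of them dies out. Here $\lambda^*=\EE X$, while $|\MM^n(1,1)|\sim2^n$ and $\MM$ has no positive eigenvector. If $X$ is Poisson with mean $1$, extinction is certain. If $X\equiv1$, the process is singular and can survive. These two processes are transitive and have the same operator $\MM$.
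\end{example}

In the remaining examples we suppose that Assumption~\ref{asu} holds.

\begin{example}[Perfect fidelity]
Let $q=2p$, $V_i=(X_i,Y_i)$ and $\xi(x,y)=x\wedge y$. Write $z^*\VV=(a,b)$ and $z^*\VV(r)=(a(r),b(r))$. Then $\varepsilon(r)=|a\wedge b-a(r)\wedge b(r)|+O(1/r)$. Hence \eqref{eq:K} holds if and only if $\EE(X_{i,j}\log^+X_{i,j})<\infty$ whenever $a_j\leq b_j$, and $\EE(Y_{i,j}\log^+Y_{i,j})<\infty$ whenever $b_j\leq a_j$. A sex which is in excess needs only a first moment.
\end{example}

\begin{example}[The $L\log L$ condition is neither necessary nor sufficient]
Let $p=1$, $q=2$, $\xi(0,y)=0$ and $\xi(x,y)=\lfloor x-((x-y)^+)^2/x\rfloor$ for $x\geq1$. This is the integer part of a concave homogeneous function, so it is superadditive. Let $V_1=(X,Y)$ with $X$ bounded and $\EE X=\EE Y>1$. Then $\lambda^*=\EE X$ and
\[
\varepsilon(r)=\big(\EE(Y-r)^+\big)^2/\lambda^*+O(1/r).
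\]
If $\PP(Y>t)$ is of order $t^{-1}(\log t)^{-1-a}$ with $a>0$, then $\mathcal C$ is non-degenerate if and only if $a>1/2$, whereas $\EE(Y\log^+Y)<\infty$ if and only if $a>1$.

In the other direction, let $p=q=1$ and $\xi(x)=\lfloor x-x/\log(e+x)\rfloor$. Then \eqref{eq:K} fails even for bounded offspring. Theorem~\ref{thm:SH} still applies.
\end{example}

\section{Linear supermartingales and proof of Theorem~\ref{thm:ext}}\label{sec:ext}

\subsection{Two consequences of superadditivity}

The first lemma is standard; compare \cite{Hull} and the appendix of \cite{FVZ}.

\begin{lem}\label{lem:coupling}
If $z\geq x_1+\dots+x_K$, one can construct a process $Z$ started from $z$ and independent processes $Z^1,\dots,Z^K$ started from $x_1,\dots,x_K$ such that $Z_n\geq Z_n^1+\dots+Z_n^K$ for all $n$.
\end{lem}

\begin{proof}
Suppose that the inequality holds at time $n$. Match the couples of $Z_n^1,\dots,Z_n^K$ with distinct couples of $Z_n$ of the same types. Give matched couples the same offspring, and the other couples independent offspring. Then $W_{n+1}\geq\sum_lW_{n+1}^l$, and superadditivity gives the inequality at time $n+1$.
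\end{proof}

Call a set of types $I\subset[p]$ \emph{stable} if $\PP_x(Z_1\in\NN^I)=1$ for all $x\in\NN^I$. The next lemma takes the place of Perron-Frobenius theory. It adapts the separation argument which produces prices in the expanding economy model of von Neumann and Gale \cite{vN,Gale}.

\begin{lem}\label{lem:alt}
Let $I$ be non-empty and stable, and let $\theta>0$. One of the following holds.
\begin{enumerate}
\item[(a)] There is $x\in\NN^p$ with support $I$ such that $H_i(x)>\theta x_i$ for all $i\in I$.
\item[(b)] There is $u\in\RR_+^I\setminus\{0\}$ such that $\la u,H(x)\ra\leq\theta\la u,x\ra$ for all $x\in\NN^I$.
\end{enumerate}
In case (b), the set $I\setminus\supp u$ is stable.
\end{lem}

\begin{proof}
Since $H$ is superadditive, the set
\[
G=\{y-\theta x:\ x\in\NN^I,\ y\in\RR^I,\ y\leq H(x)\}
\]
is closed under addition. Let $O$ be the open positive orthant of $\RR^I$.

Suppose that a convex combination of points of $G$ lies in $O$. We can take its weights rational and clear denominators, so $G$ meets $O$. This gives $x\in\NN^I$ with $H_i(x)>\theta x_i$ for all $i\in I$. The vector $x'=kx+\sum_{i\in I}e_i$ has support $I$, and $H(x')\geq kH(x)$. Hence it satisfies (a) for large $k$.

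Otherwise, the separation theorem gives $u\in\RR^I\setminus\{0\}$ with $\la u,g\ra\leq\la u,v\ra$ for all $g\in G$ and $v\in O$. This forces $u\geq0$ and $\la u,g\ra\leq0$ on $G$. Letting $y$ increase to $H(x)$, we obtain (b). Finally, if $x\in\NN^I$ and $\la u,x\ra=0$, then (b) gives $\la u,Z_1\ra=0$, $\PP_x$-almost surely. This is the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}

A singular process can survive, by definition. The equivalence thus follows from (1) and (2).

\medskip\noindent\textit{Step 1. Proof of (1).}
We may assume $I^*\neq\emptyset$. We split the population into blocks which mate separately, in the spirit of \cite{Hull,DHT}. By monotone convergence, there are $L<\infty$ and $\rho'>\rho>1$ with $\EE_{x^*}(Z_{1,i}\wedge L)\geq\rho'x_i^*$ for all $i\in I^*$. Lemma~\ref{lem:coupling} and Hoeffding's inequality give
\[
\PP_y\big(Z_1\geq\lceil\rho l\rceil x^*\big)\geq1-Ce^{-cl}\qquad\text{for all integers }l\geq1\text{ and all }y\geq lx^*.
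\]
After enlarging the constant $C$ in the statement, we may assume $k\geq|x^*|$. Set $l_0=\lfloor k/|x^*|\rfloor\geq k/(2|x^*|)$ and $l_{n+1}=\lceil\rho l_n\rceil$. Then $z\geq l_0x^*$, $l_n\geq\rho^nl_0$ and $l_n\geq l_0+n$. By the Markov property,
\[
\PP_z(Z_n\geq l_nx^*\text{ for all }n)\geq1-C\sum_{n\geq0}e^{-c(l_0+n)},
\]
which proves (1).

\medskip\noindent\textit{Step 2. Proof of (2).}
We show by induction on the cardinality of a stable set $I\supset I^*$ that the conclusion holds for all $z\in\NN^I$. The case $I=[p]$ is the result, and the case $I=I^*$ is trivial.

Let $I\neq I^*$ and apply Lemma~\ref{lem:alt} with $\theta=1$. Case (a) is excluded by the definition of $I^*$, so we get a vector $u$ as in (b). The vector $H(x^*)-x^*$ is non-negative and is positive on $I^*$, and its scalar product with $u$ is at most $0$. Hence $u$ vanishes on $I^*$. Thus $I'=I\setminus\supp u$ is stable, contains $I^*$ and is strictly smaller than $I$.

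For $z\in\NN^I$, the sequence $\la u,Z_n\ra$ is a non-negative supermartingale under $\PP_z$, so it converges. It takes its values in $\{\la u,x\ra:x\in\NN^p\}$, which has finitely many points in each bounded interval. It is therefore eventually constant. Suppose that the constant is positive with positive probability. Applying the Markov property at a suitable deterministic time and state, we find that the process is singular, which is excluded. So $Z_n$ enters $\NN^{I'}$ almost surely. The strong Markov property and the induction hypothesis finish the step.

\medskip\noindent\textit{Step 3. Proof of (3).}
Here $I^*=\emptyset$. Run the same induction with $\theta\in(\lambda^*,1)$. Case (a) is excluded by \eqref{eq:lambda}. Since $\EE_z\la u,Z_n\ra\leq\theta^n\la u,z\ra$, the limit of the supermartingale is $0$, with no appeal to non-singularity. \qed

\begin{rem}
This proof uses only that $0$ is absorbing and that Lemma~\ref{lem:coupling} holds. Theorem~\ref{thm:ext} is thus valid for every Markov chain on $\NN^p$ with these two properties. An example is given by superadditive mating functions drawn in an i.i.d.\ way which act on independent groups of children so as to satisfy the conclusion of that lemma.
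\end{rem}

\subsection{Proofs of Proposition~\ref{prop:nonsing} and Corollary~\ref{cor:prim}}

\begin{proof}[Proof of Proposition~\ref{prop:nonsing}]
Suppose that the process is singular, with $u$ and $z$ as in the definition. Set $a=\la u,z\ra>0$, $A=\{\la u,Z_n\ra=a\text{ for all }n\geq0\}$ and $g(x)=\PP_x(A)$. By L\'evy's zero-one law, $g(Z_n)\to1$, $\PP_z$-almost surely on $A$.

(1) Take states $x_k$ with $g(x_k)\to1$. Along a subsequence, each coordinate of $x_k$ is constant or tends to infinity. Let $y_k$ be obtained from $x_k$ by setting the constant coordinates to $0$. The couples of $x_k-y_k$ are all childless with a probability $\pi>0$ which does not depend on $k$. Hence
\[
\pi\,\PP_{y_k}(\la u,Z_1\ra\neq a)\leq1-g(x_k)\longrightarrow0.
\]
Fix $k$ with $\PP_{y_k}(\la u,Z_1\ra=a)\geq1/2$. For large $l$ we have $y_l\geq2y_k$, so Lemma~\ref{lem:coupling} gives $\PP_{y_l}(\la u,Z_1\ra\geq2a)\geq1/4$. This contradicts the last display.

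(2) Fix $j$ with $u_j>0$. For each $i$, take $k_i,n_i$ with $\pi_i=\PP_{k_ie_i}(Z_{n_i,j}>0)>0$. Under $\PP_x$, the variable $Z_{n_i,j}$ dominates a binomial variable with parameters $\lfloor x_i/k_i\rfloor$ and $\pi_i$. Hence $g(x)\to0$ as $|x|\to\infty$. Almost surely on $A$, the trajectory is therefore bounded and avoids $0$. The states it visits infinitely often then form, almost surely, a finite non-empty closed subset of $\NN^p\setminus\{0\}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prim}]
Take $k,n$ with $\PP_{ke_i}(Z_n\geq e_j)>0$ for all $i,j$. If $\lambda^*>1$, Theorem~\ref{thm:ext} gives $y$ with $q_y<1$. Set $r_0=k|y|$. By Lemma~\ref{lem:coupling}, $\PP_{r_0e_i}(Z_n\geq y)>0$, so $q_{r_0e_i}<1$ for all $i$. The same lemma gives $q_z\leq\prod_iq_{r_0e_i}^{\lfloor z_i/r_0\rfloor}$, which is the first claim.

If $\lambda^*<\infty$, apply Lemma~\ref{lem:alt} with $I=[p]$ and $\theta>\lambda^*$. Case (b) holds. By primitivity, the only stable proper subset of $[p]$ is empty, so $u>0$. Hence $|H(x)|\leq C|x|$, and $\MM$ is finite by (R1).
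\end{proof}

\section{Comparison of two populations and proof of Theorem~\ref{thm:SH}}\label{sec:SH}

From now on Assumption~\ref{asu} holds and we write $\lambda=\lambda^*$.

We shall prove that the ratio of the sizes of two independent copies of the process converges, and take for $(c_n)$ the sizes along a typical trajectory of one copy. This device is due to Grey \cite{Grey}, who obtains the convergence in the asexual case from a martingale which is not available here. The use of limiting conditional probabilities to prove almost sure convergence of monotone chains goes back to Cohn \cite{Cohn}. The step specific to our setting is the following. By superadditivity and (R3), the size of the process almost dominates an average of many independent copies of itself, and this forces it to be concentrated.

\subsection{Concentration for large initial populations}

Call a sequence $(x_m)$ in $\NN^p$ \emph{aligned} if $|x_m|\to\infty$ and $x_m/|x_m|\to z^*$. Let $X_n(x)$ denote a variable with the law of $|Z_n|$ under $\PP_x$, and let $\overline X_{n,K}(x)$ be the average of $K$ independent copies of it. We say that a property holds \emph{for $n\gg m\gg1$} if, for every large enough $m$, it holds for all $n$ beyond a threshold which may depend on $m$.

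\begin{lem}\label{lem:comp}
Let $(x_m)$ and $(y_m)$ be aligned, let $0<b<\liminf_m|y_m|/|x_m|$ and let $\delta>0$. There are arbitrarily large integers $K$ such that, for $n\gg m\gg1$,
\[
\PP\big(X_n(y_m)\leq bt\big)\leq\PP\big(\overline X_{n,K}(x_m)\leq t\big)+\delta\qquad\text{for all }t\geq0.
\]
\end{lem}

\begin{proof}
Fix $b'$ with $b<b'<\liminf_m|y_m|/|x_m|$. For every large $k$ there is an integer $K$ with $b\lambda^k<K\leq b'\lambda^k$. Fix such a pair. Let $h_m=\lfloor\min_iy_{m,i}/z_i^*\rfloor$, so that $y_m\geq\lfloor h_mz^*\rfloor$ and $h_m\sim|y_m|$. Then $\limsup_mKx_{m,i}/h_m<\lambda^kz_i^*$ for every $i$. By (R1) and Lemma~\ref{lem:coupling}, $\PP_{y_m}(Z_k\geq Kx_m)\geq1-\delta/2$ for large $m$. For such $m$, the Markov property and Lemma~\ref{lem:coupling} give, for all $n$ and $t$,
\[
\PP_{y_m}(|Z_{n+k}|\leq Kt)\leq\PP\big(\overline X_{n,K}(x_m)\leq t\big)+\delta/2.
\]
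On the other hand,
\[
\PP_{y_m}(|Z_n|\leq bt)\leq\PP_{y_m}(|Z_{n+k}|\leq Kt)+\PP_{y_m}\big(|Z_{n+k}|>(K/b)|Z_n|\big).
\]
The last event almost surely fails for large $n$. This is clear on extinction, and on survival it follows from (R3) because $K/b>\lambda^k$. Its probability is thus at most $\delta/2$ for large $n$.
\end{proof}

\begin{lem}\label{lem:conc}
Let $(x_m)$ be aligned and let $\eta\in(0,1)$. For $n\gg m\gg1$, there is $t_{m,n}>0$ such that
\[
\PP\big(|X_n(x_m)/t_{m,n}-1|>\eta\big)\leq\eta.
\]
\end{lem}

\begin{proof}
Set $\delta=\eta^2/6$. Apply Lemma~\ref{lem:comp} with $y_m=x_m$, $b=1/(1+\delta)$ and $K\geq\delta^{-3}$. Write $X=X_n(x_m)$, and let $t$ be the smallest integer with $\PP(X\leq t)\geq2\delta$. By Corollary~\ref{cor:prim}, $\PP(X=0)\leq q_{x_m}<2\delta$ for large $m$, so $t\geq1$. For $n\gg m\gg1$ we obtain
\[
\PP\big(\overline X_{n,K}(x_m)\leq(1+\delta)t\big)\geq\PP(X\leq t)-\delta\geq\delta.
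\]
Let $Y=(X/t)\wedge2$, whose variance is at most $1$. The average of $K$ independent copies of $Y$ is at most $1+\delta$ with probability at least $\delta$. If $\EE Y>1+2\delta$, Chebyshev's inequality would make this probability smaller than $1/(K\delta^2)\leq\delta$. Hence $\EE Y\leq1+2\delta$. Also $\EE(1-Y)^+\leq\PP(X<t)\leq2\delta$. Therefore
\[
\EE|Y-1|=\EE(Y-1)+2\,\EE(1-Y)^+\leq6\delta=\eta^2.
\]
Since $\{|X/t-1|>\eta\}=\{|Y-1|>\eta\}$, Markov's inequality gives the result.
\end{proof}

\begin{lem}\label{lem:order}
Let $(x_m)$ and $(y_m)$ be aligned, and let $0<a<\liminf_m|y_m|/|x_m|$. Then, for any joint law of the two variables,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\PP\big(X_n(y_m)\leq aX_n(x_m)\big)=0.
\]
\end{lem}

\begin{proof}
Fix $b$ with $a<b<\liminf_m|y_m|/|x_m|$. Let $\eta>0$ be so small that $(a/b)(1+\eta)<(1-\eta)(1-\sqrt\eta)$. Take $t=t_{m,n}$ from Lemma~\ref{lem:conc}, and $K$ from Lemma~\ref{lem:comp} with $\delta=\eta$. For $n\gg m\gg1$, the probability in the statement is at most
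\[
\eta+\PP\big(X_n(y_m)\leq a(1+\eta)t\big)\leq2\eta+\PP\big(\overline X_{n,K}(x_m)<(1-\eta)(1-\sqrt\eta)t\big).
\]
On the last event, the proportion of the $K$ copies which are smaller than $(1-\eta)t$ exceeds $\sqrt\eta$. This proportion has mean at most $\eta$. By Markov's inequality, the right-hand side is at most $2\eta+\sqrt\eta$, and $\eta$ is arbitrarily small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:SH}}

Let $Z$ and $Z'$ be independent processes started from $z$ and $z'$. Let $E$ be the event that both survive, and set $R_n=|Z_n|/|Z_n'|$ on $E$. By (R3), both trajectories are almost surely aligned on $E$.

\medskip\noindent\textit{Step 1. The ratio converges in $[0,\infty]$.}
Fix a rational $a>0$ and set
\[
F(y,x)=\liminf_{n\to\infty}\PP\big(X_n(y)>aX_n(x)\big),
\]
the two variables being independent. By the Markov property and Fatou's lemma, $F(Z_m,Z_m')$ is a bounded supermartingale, so it converges almost surely.

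Consider a pair of aligned trajectories. If $\limsup R_m>a$, Lemma~\ref{lem:order} shows that $F(Z_m,Z_m')\to1$ along a subsequence. If $\liminf R_m<a$, the same lemma, with the two trajectories exchanged and $1/a$ in place of $a$, shows that $F(Z_m,Z_m')\to0$ along a subsequence. Hence $E\cap\{\liminf R_m<a<\limsup R_m\}$ is negligible. It follows that $R_n$ has a limit $R\in[0,\infty]$ almost surely on $E$.

\medskip\noindent\textit{Step 2. The limit is finite and positive.}
Let $\eta\in(0,1/2)$. Lemma~\ref{lem:conc} provides a state $x\geq z$ and numbers $t_n>0$ such that $\PP(t_n/2\leq X_n(x)\leq2t_n)\geq1-\eta$ for large $n$. Choose $k$ such that $\PP(Z'\text{ survives and }Z_k'\not\geq x)\leq\eta$. By Lemma~\ref{lem:coupling}, for large $n$,
\[
\PP\big(E,\ |Z_n|>4|Z_{n+k}'|\big)\leq\PP(|Z_n|>2t_n)+\eta+\PP\big(Z_k'\geq x,\ |Z_{n+k}'|<t_n/2\big)\leq3\eta.
\]
On $E$ we have $|Z_n|/|Z_{n+k}'|\to R\lambda^{-k}$ by (R3). Fatou's lemma gives $\PP(E,\,R=\infty)\leq3\eta$. So $R<\infty$ almost surely on $E$, and $R>0$ by symmetry.

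\medskip\noindent\textit{Step 3. Choice of the constants.}
Fix $z'$ with $q_{z'}<1$. Since $\NN^p$ is countable, Fubini's theorem shows that almost every surviving trajectory of $Z'$ has the following property: for every $z$, $|Z_n|/|Z_n'|$ converges in $(0,\infty)$, $\PP_z$-almost surely on the survival of $Z$. Fix one such trajectory which also satisfies (R3), and set $c_n=|Z_n'|$. Then $c_{n+1}/c_n\to\lambda$. With $\mathcal Y=\lim|Z_n|/c_n$, we get $Z_n/c_n\to\mathcal Yz^*$ from (R3).

\medskip\noindent\textit{Step 4. The children.}
We use the usual truncation, as in \cite{GM,FVZ}. Fix $K,\delta>0$ and condition on $Z_n$. A union bound over the offspring numbers exceeding $c_n$, and Chebyshev's inequality for the truncated sums, give
\[
\PP_z\big(|Z_n|\leq Kc_n,\ |W_{n+1}-Z_n\VV(c_n)|>\delta c_n\big)\leq C_{K,\delta}\sum_{i,j}\frac{\EE\big((V_{i,j}\wedge c_n)^2\big)}{c_n}.
\]
Since $c_{n+1}/c_n\to\lambda>1$, we have $\sum_n(v\wedge c_n)^2/c_n\leq Cv$ for all $v\geq0$. The right-hand side is therefore summable. As $|Z_n|/c_n$ is almost surely bounded and $\VV(c_n)\to\VV$, the Borel-Cantelli lemma gives $W_{n+1}/c_n\to\mathcal Yz^*\VV$. \qed

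\section{Geometric growth and proof of Theorem~\ref{thm:KS}}\label{sec:KS}

\subsection{A linear majorant and a Jensen inequality}

We have $z^*\VV>0$, so every $w\in\RR_+^q$ satisfies $w\leq C|w|z^*\VV$. Since $\xi(z\VV)\leq\MM(z)$, there is $\kappa<\infty$ with
\begin{equation}\label{eq:kappa}
|\xi(w)|\leq\kappa|w|,\qquad w\in\RR_+^q.
\end{equation}

\begin{lem}\label{lem:B}
There is a non-negative $p\times p$ matrix $B$ such that $H(x)\leq xB$ for all $x\in\NN^p$. Moreover, there are $\theta\in(0,1)$ and $u>0$ with $\la u,z^*\ra=1$ such that, for all $y\in\RR^p$ and $n\geq0$,
\begin{equation}\label{eq:gap}
\la u,yB\ra=\lambda\la u,y\ra,\qquad\big|\lambda^{-n}yB^n-\la u,y\ra z^*\big|\leq C\theta^n|y|.
\end{equation}
\end{lem}

\begin{proof}
Let the $j$-th column of $B$ be a supergradient of the concave function $\MM_j$ at the interior point $z^*$. Then $\MM(z)\leq\lambda z^*+(z-z^*)B$ on $\RR_+^p$. Taking $z=0$ and $z=2z^*$ gives $z^*B=\lambda z^*$, and hence $\MM(z)\leq zB$. In particular $B$ is non-negative, and $H(x)\leq xB$ by (R1). Since $ke_iB^n\geq\EE_{ke_i}Z_n$, the matrix $B$ is primitive. The Perron-Frobenius theorem gives \eqref{eq:gap}.
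\end{proof}

Thus $\lambda^{-n}\la u,Z_n\ra$ is a non-negative supermartingale, and $\EE_z|Z_n|\leq C|z|\lambda^n$. By Theorem~\ref{thm:SH}, $\la u,Z_n\ra/c_n\to\mathcal Y$, which is positive on survival. It follows that
\[
\ell=\lim_{n\to\infty}c_n/\lambda^n\in[0,\infty)\quad\text{exists, and}\quad\mathcal C=\ell\,\mathcal Y.
\]
It remains to show that $\ell>0$ if and only if \eqref{eq:K} holds, and that $\ell>0$ implies convergence in $L^1$. For the necessity of \eqref{eq:K} we need a substitute for Jensen's inequality, since $\xi$ need not be concave.

\begin{lem}\label{lem:jensen}
Let $W$ be a square integrable random vector in $\NN^q$. For all real $K>0$ and $R\geq1$,
\[
|\xi(K\,\EE W)|\geq K\,\EE|\xi(W)|-\kappa(R+1)^{q+1}-\kappa K\,\EE(|W|^2)/R.
\]
\end{lem}

\begin{proof}
Let $\pi_w=\PP(W=w)$. Since $K\,\EE W\geq\sum_{|w|\leq R}\lfloor K\pi_w\rfloor w$, superadditivity gives
\[
|\xi(K\,\EE W)|\geq\sum_{|w|\leq R}(K\pi_w-1)|\xi(w)|.
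\]
The sum has at most $(R+1)^q$ terms. We conclude with \eqref{eq:kappa} and $\EE(|W|\one_{|W|>R})\leq\EE(|W|^2)/R$.
\end{proof}

\subsection{Sufficiency of the integral condition}

Assume \eqref{eq:K}. Choose $s_n\in[\lambda^{n/2},\lambda^{(n+1)/2}]$ at which $\varepsilon$ is at most its average over this interval for the measure $\mathrm dr/r$. Then $\sum_n\varepsilon(s_n)<\infty$. Let $\zeta=\min_iz_i^*$. The vector $s_n\lambda z^*-\xi(s_nz^*\VV(s_n))$ is non-negative and has norm $s_n\varepsilon(s_n)$, so
\begin{equation}\label{eq:block}
\xi(s_nz^*\VV(s_n))\geq s_n\big(\lambda-\varepsilon(s_n)/\zeta\big)z^*.
\end{equation}
Set $\eta_n=\lambda^{-n/8}$ and $\gamma_n=\eta_n+\lambda^{(1-n)/2}+\varepsilon(s_n)/(\lambda\zeta)$. Take $N$ with $\sum_{n\geq N}\gamma_n\leq1/2$, and define $a_N=2\lambda^N$ and $a_{n+1}=\lambda(1-\gamma_n)a_n$. Then $a_n\geq\lambda^n$ for all $n\geq N$.

Let $n\geq N$ and start the process from a state $x\geq a_nz^*$. Let $T\leq W_1$ be the vector of children obtained after truncating every offspring number at $s_n$. For each $j$,
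\[
\EE T_j\geq a_n(z^*\VV(s_n))_j\geq\lambda^n(z^*\VV(1))_j>0,\qquad\operatorname{Var}T_j\leq s_n\EE T_j.
\]
By Chebyshev's inequality, $W_1\geq(1-\eta_n)a_nz^*\VV(s_n)$ outside an event of probability at most $Cs_n\eta_n^{-2}\lambda^{-n}\leq C\lambda^{-n/4}$. When this inequality holds, superadditivity and \eqref{eq:block} give
\[
Z_1\geq\Big\lfloor\frac{(1-\eta_n)a_n}{s_n}\Big\rfloor\xi(s_nz^*\VV(s_n))\geq a_n\Big(1-\eta_n-\frac{s_n}{a_n}\Big)\Big(\lambda-\frac{\varepsilon(s_n)}{\zeta}\Big)z^*\geq a_{n+1}z^*.
\]
By the Markov property, for $z\geq a_Nz^*$,
\[
\PP_z(Z_k\geq a_{N+k}z^*\text{ for all }k\geq0)\geq1-C\sum_{n\geq N}\lambda^{-n/4}.
\]
The constant $C$ does not depend on $N$, so this is positive for large $N$. Hence $\PP_z(\mathcal C>0)>0$, and $\ell>0$.

\subsection{Necessity of the integral condition}

Assume $\ell>0$, and fix $z$ with $\PP_z(\mathcal C>0)>0$. Constants may now depend on $z$.

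\medskip\noindent\textit{Step 1. Truncation.}
For $L\geq1$, set $s_n=\lceil L\lambda^n\rceil$. Let $(\hat W_n,\hat Z_n)$ be the process started from $z$ and built from the variables $V_{i,j}^{(k,n+1)}\wedge s_n$ in place of $V_{i,j}^{(k,n+1)}$. The probability that $\hat Z$ and $Z$ ever differ is at most
\[
\sum_{n,i,j}\EE_z(Z_{n,i})\,\PP(V_{i,j}>L\lambda^n)\leq C\sum_{i,j}\EE\Big(\sum_n\lambda^n\one_{L\lambda^n<V_{i,j}}\Big)\leq\frac CL.
\]
Fix $L$ such that this is smaller than $\PP_z(\mathcal C>0)$, and set $\mu_n=\lambda^{-n}\EE\hat Z_n$. By Fatou's lemma, $\liminf|\mu_n|>0$.

Given $\hat Z_n$, the variable $|\hat W_{n+1}|$ is a sum of $|\hat Z_n|$ independent terms, each at most $qs_n$ and of mean at most $C$. Hence
\[
\EE(|\hat W_{n+1}|^2)\leq C\,\EE(|\hat Z_n|^2)+Cs_n\EE|\hat Z_n|\leq C\,\EE(|\hat Z_n|^2)+C\lambda^{2n}.
\]
By \eqref{eq:kappa} and induction, there is $\Gamma>\lambda$ such that
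\begin{equation}\label{eq:second}
\EE(|\hat W_{n+1}|^2)\leq C\,\Gamma^n,\qquad n\geq0.
\end{equation}

\medskip\noindent\textit{Step 2. The means approach the direction $z^*$ at a summable rate.}
By Lemma~\ref{lem:B}, the vector $d_n=\lambda^{-1}\mu_nB-\mu_{n+1}$ is non-negative. With $t_n=\la u,\mu_n\ra$, we have $\la u,d_n\ra=t_n-t_{n+1}$. Thus $t_n$ decreases to a limit $t_\infty>0$, and $\sum_n|d_n|<\infty$ because $u>0$. From
\[
\mu_n=\mu_0(B/\lambda)^n-\sum_{k<n}d_k(B/\lambda)^{n-1-k}
\]
and \eqref{eq:gap}, we obtain
\[
|\mu_n-t_nz^*|\leq C\theta^n+C\sum_{k<n}\theta^{n-1-k}|d_k|,
\]
which is summable in $n$. Let $b_n=\max_i\mu_{n,i}/z_i^*$, so that $\mu_n\leq b_nz^*$ and $b_n\geq t_n\geq t_\infty$. The three sequences $b_n-t_n$, $t_n-t_{n+1}$ and $t_{n+1}-|\mu_{n+1}|$ are absolutely summable. Hence so is
\[
\beta_n=1-|\mu_{n+1}|/b_n.
\]

\medskip\noindent\textit{Step 3. From the means to the deficit.}
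Set $\Theta=2(2\Gamma)^{q+1}$. Let $n$ be so large that $\Theta^n\geq s_n$, and let $r\geq\Theta^n$. With $K=r/(\lambda^nb_n)$, we have
\[
K\,\EE\hat W_{n+1}=K\lambda^n\mu_n\VV(s_n)\leq rz^*\VV(r),\qquad K\,\EE|\xi(\hat W_{n+1})|=r\lambda(1-\beta_n).
\]
Apply Lemma~\ref{lem:jensen} to $\hat W_{n+1}$ with $R=(2\Gamma)^n$, divide by $r$ and use \eqref{eq:second}. This gives
\[
\varepsilon(r)\leq\lambda|\beta_n|+\frac{\kappa(R+1)^{q+1}}{\Theta^n}+\frac{C\,\Gamma^n}{t_\infty R}\leq\lambda|\beta_n|+C2^{-n}.
\]
Each interval $[\Theta^n,\Theta^{n+1}]$ has mass $\log\Theta$ for the measure $\mathrm dr/r$. Summing over $n$ proves \eqref{eq:K}.

\subsection{Convergence in $L^1$}

Assume $\ell>0$, and let $h(x)=\EE_x\mathcal C$. By Fatou's lemma, $h(x)\leq\la u,x\ra$. By Lemma~\ref{lem:coupling}, $h$ is superadditive. By Corollary~\ref{cor:prim}, there is $r_0$ such that $q_{r_0e_i}<1$ for all $i$, and then $h_0=\min_ih(r_0e_i)>0$. Therefore $h(x)\geq h_0(|x|/r_0-p)$ for all $x$. The Markov property gives
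\[
\frac{|Z_n|}{\lambda^n}\leq pr_0+\frac{r_0}{h_0}\,\frac{h(Z_n)}{\lambda^n}=pr_0+\frac{r_0}{h_0}\,\EE_z(\mathcal C\mid Z_0,\dots,Z_n).
\]
The right-hand side is uniformly integrable, so $Z_n/\lambda^n$ converges in $L^1$. This completes the proof of Theorem~\ref{thm:KS}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:LlogL}]
Let $\varepsilon_0(r)=\lambda-|\xi(rz^*\VV)|/r$. Since $0\leq\varepsilon_0\leq\varepsilon$, one implication is clear. For the other, let $\tau(r)$ be the maximum of $\EE(V_{i,j}-r)^+/\VV_{i,j}$ over the pairs with $\VV_{i,j}>0$. Then $\VV(r)\geq(1-\tau(r))\VV$, and the moment condition gives $\int_1^\infty\tau(r)\,\mathrm dr/r<\infty$. By superadditivity,
\[
\xi(rz^*\VV(r))\geq\big\lfloor(1-\tau(r))\sqrt r\big\rfloor\,\xi(\sqrt r\,z^*\VV).
\]
Hence $\varepsilon(r)\leq\varepsilon_0(\sqrt r)+\lambda\tau(r)+\lambda/\sqrt r$, and it remains to integrate against $\mathrm dr/r$.
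\end{proof}

\end{document}
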